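\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stability of precessing domain walls]{A short proof of the asymptotic stability of precessing domain walls for the Landau-Lifshitz-Gilbert equation}
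\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Landau-Lifshitz-Gilbert equation in a ferromagnetic nanowire with Dzyaloshinskii-Moriya interaction, driven by a time-dependent field $h(t)e_1$ along the wire. C\^ote and Ignat proved that its precessing domain walls are asymptotically stable in $H^1(\R)$ when $h$ is small in $L^\infty$.

We give a short and self-contained proof of their theorem, including existence and uniqueness of the flow. It rests on an exact dissipation identity for the defect in the first order equation of the wall, and uses no modulation, no spectral theory and no expansion of the energy. The same argument covers all fields with $\|h\|_{L^\infty}<1-\ga^2$, where $\ga$ is the Dzyaloshinskii-Moriya constant, and gives an explicit rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A model for a nanowire with Dzyaloshinskii-Moriya interaction (DMI)}

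Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$. The state of a wire with axis $\R e_1$ is a magnetisation $m=(m_1,m_2,m_3):\R\to\Sp$, and its energy in the model of \cite{CI} is
\[ E(m)=\frac12\int_\R |\partial_x m|^2+2\ga\,\partial_x m\cdot(e_1\wedge m)+(1-m_1^2)\,dx. \]
The constant $\ga\in(-1,1)$ measures the DMI, and we set
\[ \Ga:=\sqrt{1-\ga^2}\in(0,1]. \]
Given a damping coefficient $\alpha>0$ and an applied field $h(t)e_1$, the dynamics is governed by the Landau-Lifshitz-Gilbert equation
\begin{gather}
\partial_t m=m\wedge H(m)-\alpha\, m\wedge(m\wedge H(m)), \label{ll}\tag{LLG}\\
H(m)=\partial_{xx}m+2\ga\, e_1\wedge\partial_x m-m_2e_2-m_3e_3+h(t)e_1. \nonumber
\end{gather}
Write $R_\phi$ for the rotation of angle $\phi$ about $e_1$, so that $\partial_\phi R_\phi a=R_\phi(e_1\wedge a)$. The group of gauges $G=(\R^2,+)$ acts by
\[ (g.m)(x):=R_\phi\, m(x-y),\qquad g=(y,\phi)\in G, \]
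and this action preserves both $E$ and \eqref{ll}.

\subsection{Static and precessing domain walls}

The static domain walls are the maps
\[ w_*^+(x):=R_{-\ga x}W(x),\qquad w_*^-:=R_\pi w_*^+,\qquad\text{where } W(x):=(\tanh\Ga x,\ \sech\Ga x,\ 0), \]
together with their images under $G$. An applied field makes them travel and rotate without changing shape. The resulting solutions of \eqref{ll} are the \emph{precessing domain walls} $g_*(t).w_*^\pm$, where $g_*=(y_*,\phi_*)$ is defined by
\begin{equation}\label{gstar}
g_*(0)=(0,0),\qquad \dot y_*=-\frac{\alpha h}{\Ga},\qquad \dot\phi_*=\Big(\frac{\alpha\ga}{\Ga}-1\Big)h;
\end{equation}
see \cite{GRS} for $\ga=0$ and \cite{CI} in general.

\subsection{Asymptotic stability of precessing domain walls}

We use the notation
\[ \|f\|_{H^1}=\|f\|_{L^2}+\|\partial_xf\|_{L^2},\qquad \|f\|_{\cH^1}=\|f_2\|_{L^2}+\|f_3\|_{L^2}+\|\partial_xf\|_{L^2}, \]
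and $\cH^1$ is the set of continuous maps $m:\R\to\Sp$ with $\|m\|_{\cH^1}<\infty$. At this regularity the Cauchy problem for \eqref{ll} is understood in the sense of distributions; it is written out in \eqref{weak} below. We prove the following result.

\begin{thm}[Asymptotic stability in $H^1$]\label{th:stab}
Let $\alpha>0$ and $\ga\in(-1,1)$, and fix
\[ 0\le h_0<1-\ga^2,\qquad 0<\sigma<\alpha(1-\ga^2-h_0). \]
There are constants $\delta_0,C>0$ with the following property. Suppose that $w_*\in\{w_*^\pm\}$, $m_0\in\cH^1$ and $h\in L^\infty([0,+\infty),\R)$ satisfy
\[ \delta:=\|m_0-w_*\|_{\cH^1}<\delta_0,\qquad \|h\|_{L^\infty}\le h_0. \]
Then \eqref{ll} has exactly one solution $m\in\cC([0,+\infty),\cH^1)$ with initial data $m_0$, and there is $g_\infty\in G$ with $|g_\infty|\le C\delta$ such that
\begin{equation}\label{decay}
\forall t\ge0,\qquad \|m(t)-(g_\infty+g_*(t)).w_*\|_{H^1}\le Ce^{-\sigma t}\delta.
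\end{equation}
In particular, there is a Lipschitz gauge $g:[0,+\infty)\to G$ such that
\begin{equation}\label{decay2}
\forall t\ge0,\qquad |\dot g(t)-\dot g_*(t)|+\|m(t)-g(t).w_*\|_{H^1}\le Ce^{-\sigma t}\delta.
\end{equation}
\end{thm}

\begin{nb}
The main theorem of C\^ote and Ignat \cite{CI} (Theorem 1.4 in the arXiv version) has the same conclusions, for some $\sigma>0$, under the assumption $\|h\|_{L^\infty}<\delta_0$. It follows by taking $h_0=\Ga^2/2$ and $\sigma=\alpha\Ga^2/4$, and replacing $\delta_0$ by $\min(\delta_0,h_0)$. The value $1-\ga^2$ is the field strength beyond which instability is expected \cite{GGRS,CI}; we do not study that regime.
\end{nb}

\subsection{Comments}

For $\ga=0$, the stability of the wall goes back to Carbou and Labb\'e \cite{CL} when $h=0$, and to Jizzini \cite{Jiz} for constant fields up to the optimal size. Gou, Goussev, Robbins and Slastikov \cite{GGRS} obtained linear stability for time-dependent fields with $|h|<1/2$ by comparing the energy with its dissipation. The nonlinear theorem is due to C\^ote and Ignat \cite{CI}, and C\^ote and Ferriere \cite{CF} extended their method to two walls. In \cite{CI}, the solution is split into a modulated wall and a remainder subject to orthogonality conditions. The energy and its dissipation are expanded in this remainder and controlled by the coercivity of a Schr\"odinger operator. A bootstrap then treats $\cH^2$ data, and an approximation argument treats $\cH^1$ data.

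\medskip

We do not split the solution. In the frame of the precessing wall, the magnetisation becomes a map $v$, the walls become solutions of $\partial_xv=\Ga(e_1-v_1v)$, and we follow the defect
\[ q=\partial_xv-\Ga(e_1-v_1v). \]
Two integrations by parts give the exact identity
\[ \frac12\frac{d}{dt}\int_\R|q|^2\,dx=-\alpha\int_\R|Dq|^2+(\Ga^2+hv_1+\Ga q_1)|q|^2\,dx, \]
where $D$ is the covariant derivative along $v$. The right-hand side is coercive with no orthogonality condition, and it controls $\partial_tv$. Hence the path $t\mapsto v(t)$ has finite length in $L^2$, and its limit is a wall. The gauge $g_\infty$ is read off from that limit.

\medskip

Several ideas come from earlier work. The defect is Bogomolny's \cite{Bog}: one has $E(m)=2\Ga+\frac12\|q\|_{L^2}^2$. Gustafson, Kang and Tsai \cite{GKT} and Gustafson, Nakanishi and Tsai \cite{GNT} use the analogous field as the unknown near equivariant harmonic maps. Closest to our computation is the work of Li, Wang and Zhao \cite{LWZ} on the present model with $\alpha=0$ and $h=0$. They use this very field $q$, derive for it a covariant equation with the potential $\Ga^2+\Ga q_1$, and combine this with modulation and dispersive estimates. Deducing finite length from an inequality between energy and dissipation is the argument of \L ojasiewicz and Simon \cite{Sim}, which Topping \cite{Top} applied to the Bogomolny defect in the harmonic map heat flow. Local solutions are built by stereographic projection, as in \cite{LN,Tsu} and in the sketch given in \cite{CI}. Our contribution is the identity above, with damping and applied field, and the observation that it makes modulation unnecessary. None of the results just quoted is used in the proof.

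\medskip

Section \ref{sec:frame} introduces the moving frame, and Section \ref{sec:cauchy} treats the Cauchy problem. In Section \ref{sec:stab} we prove the identity and Theorem \ref{th:stab}. The Appendix compares the $\cH^1$ and $H^1$ distances to the wall.

\section{The equation in the frame of the precessing wall}\label{sec:frame}

From now on $\|h\|_{L^\infty}\le h_0<\Ga^2$, and $\int$ means $\int_\R$. Unless stated otherwise, constants depend only on $\alpha,\ga,h_0,\sigma$. We often use the inequality $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|\partial_xf\|_{L^2}$ for $f\in H^1$.

We also need the Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Tem}: if $f\in L^2(0,T;H^1)$ and $\partial_tf\in L^2(0,T;H^{-1})$, then $f\in\cC([0,T],L^2)$ and $\|f\|_{L^2}^2$ is absolutely continuous, with derivative $2\langle\partial_tf,f\rangle$. In particular,
\[ X_T:=L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset\cC([0,T],H^1). \]
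We give $X_T$ the norm $\|f\|_{L^\infty_tH^1_x}+\|f\|_{L^2_tH^2_x}+\|\partial_tf\|_{L^2_{t,x}}$.

For an $\Sp$-valued map $v$, let $P_va=a-(a\cdot v)v$ be the tangential projection, let $D=P_v\partial_x$, and define the tangent fields
\[ q=q(v):=\partial_xv-\Ga P_ve_1,\qquad \tau=\tau(v):=P_v(\partial_{xx}v+\Ga^2v_1e_1). \]
Applying $P_v$ to $\partial_xq=\partial_{xx}v+\Ga(\partial_xv_1)v+\Ga v_1(q+\Ga P_ve_1)$ gives
\begin{equation}\label{tau}
\tau=Dq-\Ga v_1q.
\end{equation}
One checks that $q(W)=0$, so $\tau(W)=0$ too. Since $v\mapsto P_ve_1=e_1-v_1v$ is $2$-Lipschitz on $\Sp$, any two $\Sp$-valued maps $v,\tilde v\in W+H^1$ satisfy
\begin{equation}\label{lip}
\|q(v)-q(\tilde v)\|_{L^2}\le2\|v-\tilde v\|_{H^1},\qquad
\|v-\tilde v\|_{H^1}\le\|q(v)-q(\tilde v)\|_{L^2}+3\|v-\tilde v\|_{L^2}.
\end{equation}

The equation that we shall study is
\begin{equation}\label{eqv}
\partial_tv=\alpha\tau+v\wedge\tau-\frac{\alpha h(t)}{\Ga}\,q.
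\end{equation}
A \emph{strong solution} on $[0,T]$ is an $\Sp$-valued map $v\in W+X_T$ satisfying \eqref{eqv} almost everywhere. Note that $W$ is a stationary solution for every $h$.

\begin{lem}[Change of frame]\label{lem:frame}
If $v$ is a strong solution on $[0,T]$, then
\begin{equation}\label{frame}
m(t):=g_*(t).\big(R_{-\ga x}v(t)\big)
\end{equation}
belongs to $\cC([0,T],\cH^1)$ and solves \eqref{ll}.
\end{lem}

\begin{proof}
The map $m(t)-g_*(t).w_*^+=g_*(t).\big(R_{-\ga x}(v(t)-W)\big)$ is continuous in time with values in $H^1$, and so is $g_*(t).w_*^+-w_*^+$. This gives the first claim.

Next, $m(t,x)=R_\psi v(t,x-y_*(t))$ with $\psi=\phi_*+\ga y_*-\ga x$, and $\partial_t\psi=-h$ by \eqref{gstar}. The change of variables is bi-Lipschitz, so the chain rule gives
\[ \partial_tm=R_\psi\Big(\partial_tv+\frac{\alpha h}{\Ga}\partial_xv+h\,v\wedge e_1\Big),\qquad (\partial_x+\ga e_1\wedge)m=R_\psi\partial_xv. \]
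As $e_1\wedge(e_1\wedge m)=m_1e_1-m$, we have
\begin{align*}
H(m)&=(\partial_x+\ga e_1\wedge)^2m+\Ga^2(m_1e_1-m)+he_1\\
&=R_\psi\big(\partial_{xx}v+\Ga^2(v_1e_1-v)+he_1\big).
\end{align*}
The tangential part of $H(m)$ is therefore $R_\psi(\tau+hP_ve_1)$, and the right-hand side of \eqref{ll} equals
\[ R_\psi\big(\alpha\tau+v\wedge\tau+\alpha hP_ve_1+h\,v\wedge e_1\big). \]
By \eqref{eqv}, this is $\partial_tm$.
\end{proof}

\section{The Cauchy problem}\label{sec:cauchy}

\subsection{Local existence}

In a stereographic chart, \eqref{eqv} is a semilinear parabolic equation, which we solve by contraction.

\begin{lem}[Existence]\label{lem:exist}
There is $T_0>0$ such that every $v_0:\R\to\Sp$ with $\|v_0-W\|_{H^1}\le1$ is the initial value of a strong solution on $[0,T_0]$.
\end{lem}

\begin{proof}
\emph{Step 1. The equation in a chart.} Let
\[ \Phi(u)=\frac{(2\re u,\ 2\im u,\ 1-|u|^2)}{1+|u|^2},\quad u\in\mathbb C,\qquad \Phi^{-1}(v)=\frac{v_1+iv_2}{1+v_3}. \]
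For $v=\Phi(u)$, the differential $d\Phi(u)$ carries multiplication by $i$ to $v\wedge$, and it sends
\[ \partial_xu\mapsto\partial_xv,\qquad \frac{1-u^2}{2}\mapsto P_ve_1,\qquad \partial_{xx}u-\frac{2\bar u(\partial_xu)^2}{1+|u|^2}\mapsto P_v\partial_{xx}v. \]
So \eqref{eqv} becomes $\partial_tu=(\alpha+i)\partial_{xx}u+f(t,u,\partial_xu)$, where
\[ f(t,u,p)=(\alpha+i)\frac{\Ga^2(1-u^2)\re u-2\bar up^2}{1+|u|^2}-\alpha h(t)\Big(\frac p\Ga-\frac{1-u^2}2\Big). \]
The function $u_*=\Phi^{-1}(W)=\tanh\Ga x+i\sech\Ga x$ is a stationary solution. Writing $u=u_*+z$, we have to solve
\begin{equation}\label{eqz}
\partial_tz-(\alpha+i)\partial_{xx}z=F(z):=f(t,u_*+z,\partial_xu_*+\partial_xz)-f(t,u_*,\partial_xu_*)
\end{equation}
with $z(0)=z_0:=\Phi^{-1}(v_0)-u_*$. Since $\|v_0-W\|_{L^\infty}\le1/2$, the third component of $v_0$ is at least $-1/2$. Hence $\|z_0\|_{H^1}\le A$ for a constant $A$.

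\step{Step 2. The fixed point.} Let $T\le1$ and $F\in L^2((0,T)\times\R)$. The linear problem $\partial_tz-(\alpha+i)\partial_{xx}z=F$, $z(0)=z_0$, is solved by the Fourier transform. Testing it with $\bar z-\partial_{xx}\bar z$ and taking real parts gives, since $\alpha>0$,
\[ \|z\|_{X_T}\le K\big(\|z_0\|_{H^1}+\|F\|_{L^2_{t,x}}\big),\qquad K=K(\alpha). \]
Let $z,\tilde z$ lie in the closed ball of radius $2KA$ of $X_T$. Put $\zeta=z-\tilde z$ and $\rho=1+|\partial_xz|+|\partial_x\tilde z|$. As $f$ is smooth in $u$ and quadratic in $p$,
\[ |F(z)-F(\tilde z)|\le C\rho\,\big(\rho|\zeta|+|\partial_x\zeta|\big). \]
At each time, the last bracket has $L^2$ norm at most $C\|\zeta\|_{H^1}$. Moreover $\|\rho\|_{L^4_tL^\infty_x}\le C$, because $\|\partial_xz\|_{L^\infty}^4\le\|\partial_xz\|_{L^2}^2\|\partial_{xx}z\|_{L^2}^2$, and likewise for $\tilde z$. By H\"older's inequality in time,
\[ \|F(z)-F(\tilde z)\|_{L^2_{t,x}}\le CT^{1/4}\|z-\tilde z\|_{X_T}. \]
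Fix $T=T_0\le1$ with $KCT_0^{1/4}\le1/2$. Since $F(0)=0$, the contraction principle provides a solution $z$ of \eqref{eqz} in the ball. Finally, $z$ is bounded and $(\partial_xz)^2\in L^2_{t,x}$, so $v=\Phi(u_*+z)$ belongs to $W+X_{T_0}$.
\end{proof}

\subsection{Uniqueness in the energy space}

For $|m|=1$ one has $-m\wedge(m\wedge\partial_{xx}m)=\partial_{xx}m+|\partial_xm|^2m$. The Cauchy problem for \eqref{ll} thus reads
\begin{equation}\label{weak}
m(t)-m_0=\int_0^t\big[\alpha\,\partial_{xx}m+\partial_x(m\wedge\partial_xm)+B(s,m,\partial_xm)\big]\,ds,
\end{equation}
where
\begin{gather*}
B(t,m,p)=\alpha|p|^2m+m\wedge b-\alpha\,m\wedge(m\wedge b),\\
b=2\ga\,e_1\wedge p-m_2e_2-m_3e_3+h(t)e_1.
\end{gather*}
We have $|B|\le C(|p|^2+|p|+|m_2|+|m_3|)$ and $L^1+L^2\subset H^{-1}$. Hence the integrand in \eqref{weak} is bounded in $H^{-1}$ when $m\in\cC([0,T],\cH^1)$.

\begin{lem}[Uniqueness]\label{lem:uniq}
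Two solutions $m,\tilde m\in\cC([0,T],\cH^1)$ of \eqref{ll} with the same initial data coincide.
\end{lem}

\begin{proof}
Here constants may depend on the two solutions. Let $\eta=m-\tilde m$ and $\rho=1+|\partial_xm|+|\partial_x\tilde m|$. By \eqref{weak}, $\eta$ and $\partial_t\eta$ are bounded in $H^{-1}$. As $\partial_x\eta$ is bounded in $L^2$, it follows that $\eta$ is bounded in $H^1$, and we may test its equation with $\eta$. We have
\begin{gather*}
(m\wedge\partial_xm-\tilde m\wedge\partial_x\tilde m)\cdot\partial_x\eta=(\eta\wedge\partial_xm)\cdot\partial_x\eta,\\
|B(t,m,\partial_xm)-B(t,\tilde m,\partial_x\tilde m)|\le C(\rho^2|\eta|+\rho|\partial_x\eta|),
\end{gather*}
and therefore
\[ \frac12\frac d{dt}\|\eta\|_{L^2}^2+\alpha\|\partial_x\eta\|_{L^2}^2\le C\int\rho|\eta||\partial_x\eta|+\rho^2|\eta|^2\,dx\le\frac\alpha2\|\partial_x\eta\|_{L^2}^2+C\int\rho^2|\eta|^2\,dx. \]
The last integral is at most $C(\|\eta\|_{L^2}^2+\|\eta\|_{L^\infty}^2)\le C(\|\eta\|_{L^2}^2+\|\eta\|_{L^2}\|\partial_x\eta\|_{L^2})$. Young's inequality now gives $\frac d{dt}\|\eta\|_{L^2}^2\le C\|\eta\|_{L^2}^2$, so $\eta=0$.
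\end{proof}

\section{Asymptotic stability}\label{sec:stab}

\subsection{Dissipation of the defect}

The next statement contains the whole stability mechanism. By the assumption on $\sigma$, the number
\[ \e_0:=\sqrt{2\Ga}\,\Big(1-\frac{h_0}{\Ga^2}-\frac{\sigma}{\alpha\Ga^2}\Big) \]
is positive.

\begin{prop}[Dissipation]\label{prop:diss}
Let $v$ be a strong solution on $[0,T]$. For almost every $t$,
\begin{equation}\label{identity}
\frac12\frac d{dt}\|q\|_{L^2}^2=-\alpha\int|Dq|^2+(\Ga^2+hv_1+\Ga q_1)|q|^2\,dx.
\end{equation}
If moreover $\|q(0)\|_{L^2}<\e_0$, then for $0\le s\le t\le T$,
\begin{equation}\label{cauchy}
\|q(s)\|_{L^2}+\|v(t)-v(s)\|_{H^1}\le Ce^{-\sigma s}\|q(0)\|_{L^2},
\end{equation}
with $C$ independent of $T$.
\end{prop}

\begin{proof}
\emph{Step 1. Proof of \eqref{identity}.} We have
\begin{align*}
q&=\partial_x(v-W)+\Ga(v_1v-W_1W)\in L^2(0,T;H^1),\\
\partial_tq&=\partial_x\partial_tv+\Ga v_1\partial_tv+\Ga(\partial_tv_1)v\in L^2(0,T;H^{-1}),
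\end{align*}
so the Lions-Magenes lemma applies to $q$. Both $q$ and $\partial_tv$ are orthogonal to $v$. Hence, by \eqref{tau} and \eqref{eqv},
\[ \frac12\frac d{dt}\|q\|_{L^2}^2=-\int\partial_tv\cdot(Dq-\Ga v_1q)\,dx=-\alpha\int|\tau|^2\,dx+\frac{\alpha h}\Ga\int q\cdot\tau\,dx. \]
Since $2q\cdot Dq=\partial_x|q|^2$, formula \eqref{tau} and integration by parts give
\[ \int q\cdot\tau\,dx=-\Ga\int v_1|q|^2\,dx,\qquad \int|\tau|^2\,dx=\int|Dq|^2+(\Ga^2v_1^2+\Ga\partial_xv_1)|q|^2\,dx. \]
By the definition of $q$, $\partial_xv_1=q_1+\Ga(1-v_1^2)$. Thus $\Ga^2v_1^2+\Ga\partial_xv_1=\Ga^2+\Ga q_1$, and \eqref{identity} follows.

\step{Step 2. Decay of $q$.} Define $N\ge0$ by $N^2=\|Dq\|_{L^2}^2+\Ga^2\|q\|_{L^2}^2$. Then
\[ \Ga\|q\|_{L^2}\le N,\qquad \|q\|_{L^\infty}^2\le\int|q||Dq|\,dx\le\frac{N^2}{2\Ga}. \]
In particular $\Ga\int|q|^3\,dx\le\|q\|_{L^2}N^2/\sqrt{2\Ga}$. As long as $\|q\|_{L^2}\le\e_0$, \eqref{identity} therefore yields
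\[ \frac12\frac d{dt}\|q\|_{L^2}^2\le-\alpha\Big(1-\frac{h_0}{\Ga^2}-\frac{\|q\|_{L^2}}{\sqrt{2\Ga}}\Big)N^2\le-\frac\sigma{\Ga^2}N^2. \]
So $\|q\|_{L^2}$ never reaches $\e_0$ and is nonincreasing on $[0,T]$. If it vanishes at some time, then $q$ and $N$ vanish from then on. Before that time, we divide by $\|q\|_{L^2}$ and obtain
\[ \frac d{dt}\|q\|_{L^2}\le-\frac\sigma\Ga N\le-\sigma\|q\|_{L^2}. \]
Consequently, for $0\le s\le t\le T$,
\begin{equation}\label{length}
\|q(s)\|_{L^2}\le e^{-\sigma s}\|q(0)\|_{L^2},\qquad \int_s^tN(t')\,dt'\le\frac\Ga\sigma\|q(s)\|_{L^2}.
\end{equation}

\step{Step 3. Length of the trajectory.} By \eqref{tau}, $\|\tau\|_{L^2}\le2N$. So \eqref{eqv} gives $\|\partial_tv\|_{L^2}\le(2+3\alpha)N$, and by \eqref{length},
\[ \|v(t)-v(s)\|_{L^2}\le C\|q(s)\|_{L^2}. \]
Since $\|q(t)\|_{L^2}\le\|q(s)\|_{L^2}$, the second inequality in \eqref{lip} gives the same bound in $H^1$. With \eqref{length}, this proves \eqref{cauchy}.
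\end{proof}

\subsection{Proof of Theorem \ref{th:stab}}

The rotation $R_\pi$ exchanges $w_*^+$ and $w_*^-$, commutes with $G$, and preserves \eqref{ll} and all the norms. We may thus take $w_*=w_*^+$. Uniqueness is Lemma \ref{lem:uniq}.

\step{Step 1. Global existence.} Set $v_0=R_{\ga x}m_0$. Multiplication by $R_{\pm\ga x}$ is bounded on $H^1$. For $\delta_0$ small, Lemma \ref{lem:norms} in the Appendix and \eqref{lip} therefore give
\[ \|v_0-W\|_{H^1}+\|q(v_0)\|_{L^2}\le C\delta<\e_0. \]
By \eqref{cauchy} with $s=0$, every strong solution starting from $v_0$ satisfies
\begin{equation}\label{bound}
\|v(t)-W\|_{H^1}\le C\delta\le1
\end{equation}
on its whole interval of definition, after decreasing $\delta_0$ once more. Hence Lemma \ref{lem:exist} can be applied successively at the times $0,T_0,2T_0,\dots$, and it produces a map $v$ that is a strong solution on every $[0,T]$. By Lemma \ref{lem:frame}, formula \eqref{frame} defines a solution $m\in\cC([0,+\infty),\cH^1)$ of \eqref{ll} with $m(0)=m_0$.

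\step{Step 2. The limit is a wall.} By \eqref{cauchy}, $v(t)$ converges in $W+H^1$, as $t\to+\infty$, to an $\Sp$-valued map $v_\infty$, and
\begin{equation}\label{conv}
\forall t\ge0,\qquad\|v(t)-v_\infty\|_{H^1}\le Ce^{-\sigma t}\delta.
\end{equation}
By \eqref{cauchy} and \eqref{lip}, $q(v_\infty)=0$. In other words, $v_\infty$ solves the ODE $\partial_xv=\Ga(e_1-v_1v)$. By \eqref{bound}, $|v_\infty(0)-e_2|\le C\delta$. The map
\[ (y,\phi)\mapsto R_\phi W(-y)=(-\tanh\Ga y,\ \sech\Ga y\,\cos\phi,\ \sech\Ga y\,\sin\phi) \]
is a diffeomorphism from a neighbourhood of $(0,0)$ onto a neighbourhood of $e_2$ in $\Sp$. So for $\delta_0$ small, $v_\infty(0)=R_\phi W(-y)$ with $|y|+|\phi|\le C\delta$. As $R_\phi W(\cdot-y)$ solves the same ODE, it equals $v_\infty$. This means that
\[ R_{-\ga x}v_\infty=g_\infty.w_*,\qquad\text{with } g_\infty:=(y,\phi-\ga y),\quad|g_\infty|\le C\delta. \]

\step{Step 3. Conclusion.} By \eqref{frame},
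\[ m(t)-(g_\infty+g_*(t)).w_*=g_*(t).\big(R_{-\ga x}(v(t)-v_\infty)\big). \]
Since $G$ acts by isometries on $H^1$, \eqref{conv} implies \eqref{decay}. Finally, the gauge $g:=g_\infty+g_*$ is Lipschitz because $h$ is bounded, and $\dot g=\dot g_*$. So \eqref{decay2} holds for this $g$. \qed

\appendix

\section{\texorpdfstring{The $\cH^1$ and $H^1$ distances to the wall}{The two distances to the wall}}

The seminorm $\|\cdot\|_{\cH^1}$ does not include the $L^2$ norm of the first component. Near the wall, the constraint $|m|=1$ restores it. A more general statement is proved in \cite[Appendix B]{CI}; here is a direct argument for the case we need.

\begin{lem}\label{lem:norms}
If $m\in\cH^1$ and $\delta=\|m-w_*^+\|_{\cH^1}$ is small enough, then $\|m-w_*^+\|_{H^1}\le C\delta$.
\end{lem}

\begin{proof}
The first component of $w_*^+$ is $W_1=\tanh\Ga x$, and it suffices to bound $\|m_1-W_1\|_{L^2}$. Let $r(x)$ be the length of the projection of $m(x)-w_*^+(x)$ on the plane $(e_2,e_3)$. Then $\|r\|_{L^2}\le\delta$ and $\|r\|_{L^\infty}\le\delta$. Since both maps take values in $\Sp$,
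\[ |m_1^2-W_1^2|\le2r\qquad\text{in }\R. \]
At $x=0$ this gives $|m_1(0)|\le\sqrt{2\delta}$. As $\|\partial_x(m_1-W_1)\|_{L^2}\le\delta$, we get $|m_1-W_1|\le\sqrt{2\delta}+\delta$ at $x=\pm1$. So for small $\delta$, $m_1$ and $W_1$ have the same sign at these two points. They keep the same sign on $\{|x|\ge1\}$, because $m_1^2\ge\tanh^2\Ga-2\delta>0$ there. Hence
\[ |m_1-W_1|=\frac{|m_1^2-W_1^2|}{|m_1+W_1|}\le\frac{2r}{\tanh\Ga}\qquad\text{for }|x|\ge1. \]
This bounds the $L^2$ norm on $\{|x|\ge1\}$ by $C\delta$. It also gives $|m_1(1)-W_1(1)|\le C\delta$, and integrating the derivative yields $|m_1-W_1|\le C\delta$ on $[-1,1]$.
\end{proof}

\end{document}
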